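# A short proof that $\ell^{p,\infty}$, $L^{p,\infty}[0,1]$ and $L^{p,\infty}[0,\infty)$ are isomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Leung's theorem that, for $1<p<\infty$, the weak $L^p$ spaces on $\mathbb N$, $[0,1]$ and $[0,\infty)$ are isomorphic. A function on the half-line is encoded as a sum of disjoint dilates of its dyadic averages, and is recovered as a weak\* limit of dilates of that sum. A choice of sign places the sum in $\ell^{p,\infty}$ or in $L^{p,\infty}[0,1]$. A small modification shows that each of the three spaces is isometric to a $1$-complemented subspace of each of the others.

## 1. Introduction

Fix $1<p<\infty$ and put $q=p/(p-1)$. Scalars may be real or complex. Weak $L^p$ is the Banach space of measurable functions for which

$$
\|f\|=\sup_{0<|B|<\infty}|B|^{-1/q}\int_B|f| \tag{1}
$$

is finite. Here $|B|$ is Lebesgue measure, or counting measure in the case of $\ell^{p,\infty}$.

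**Theorem 1 (Leung [5]).** *The Banach spaces $\ell^{p,\infty}$, $L^{p,\infty}[0,1]$ and $L^{p,\infty}[0,\infty)$ are isomorphic.*

### Previous work

The only proof I know of in the literature is the original one. The later classification papers [6, 7] use the theorem without reproving it.

Leung applies Pełczyński's decomposition method after establishing a chain of four complemented embeddings,

$$
L^{p,\infty}[0,\infty)\hookrightarrow\Big(\sum_k L^{p,\infty}[0,k]\Big)_{\ell^\infty}\hookrightarrow\Big(\sum_k X_k\Big)_{\ell^\infty}\hookrightarrow X_1\hookrightarrow\ell^{p,\infty},
$$

where $X_k=\big(\sum_n\ell^{p,\infty}(k2^n)\big)_{\ell^\infty}$. The projection for the second embedding is built from a Hahn–Banach functional. Its construction and boundedness take six lemmas, involving cyclic shifts, a lower $q$-estimate in the dual lattice and a rearrangement inequality. To include $L^{p,\infty}[0,1]$, the proof also uses the main theorem of a separate paper [4].

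### What is new

We replace the whole chain, and the appeal to [4], by one pair of operators:

$$
Uf=\sum_{n\ge1}D_{s_n}E_nf,\qquad Vg=\text{weak*-}\lim_{n\to\omega}D_{1/s_n}\,g,\qquad s_n=2^{\pm n^2}.
$$

Here $D_s$ is a normalized dilation, $E_n$ takes dyadic averages on $[2^{-n},2^n)$, and $\omega$ is a free ultrafilter.

The left inverse $V$ is a limit of isometries, so it is automatically bounded. Complementation, the hardest part of [5], therefore needs no estimate. The only estimate left is for $U$, and it takes a few lines. There are no intermediate spaces, and the same argument treats $\mathbb N$ and $[0,1]$.

Sections 2 and 3 contain the complete proof of Theorem 1. Section 4, which is not needed for that proof, gives an isometric refinement that I have not found in the literature.

### Credit

Dyadic averages, blocks of rapidly growing length and the decomposition method all appear in [5]. So does a weak\* ultralimit, used there to pass from $[0,k]$ to $[0,\infty)$. Using weak\* compactness to complement a dual space in an $\ell^\infty$-sum of finite-dimensional spaces is a classical idea; see Johnson [3]. Our level-set estimate for $U$ is a variant of one in the proof of [6, Proposition 4]. No result of these papers is assumed below.

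## 2. Notation and standard facts

Let $X=L^{p,\infty}[0,\infty)$. We use four textbook facts.

**(a) Level sets.** Put $[f]=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/p}$. Then

$$
[f]\le\|f\|\le q\,[f].
$$

For the first inequality, take $B\subset\{|f|>\lambda\}$ in (1). For the second,

$$
\int_B|f|\le\int_0^\infty\min\big(|B|,[f]^p\lambda^{-p}\big)\,d\lambda=q\,[f]\,|B|^{1/q}.
$$

**(b) Dilations.** For $s>0$, the operator $D_sf(t)=s^{-1/p}f(t/s)$ is an isometry of $X$ with inverse $D_{1/s}$. This is a change of variable in (1).

**(c) Averages.** For $a>0$, call the intervals $[ja,(j+1)a)$, $j=0,1,2,\dots$, the *$a$-cells*. If $g$ is constant on each $a$-cell, the supremum in (1) may be restricted to finite unions of $a$-cells.

Indeed, let $g^*$ be the decreasing rearrangement of $|g|$ and put $F(t)=\int_0^tg^*$, so that $\int_B|g|\le F(|B|)$. The value $F(ka)$ is the supremum of $\int_B|g|$ over unions $B$ of $k$ cells. Between consecutive multiples of $a$, the function $F$ is affine and $t^{1/q}$ is concave. So a bound $F(t)\le Ct^{1/q}$ at these multiples holds for all $t$.

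It follows that replacing a function by its mean on each $a$-cell is a contraction on $X$. It also follows that we have isometric identifications

$$
\ell^{p,\infty}=Y_+:=\{g\in X: g\text{ is constant on each 1-cell}\},
$$

$$
L^{p,\infty}[0,1]=Y_-:=\{g\in X: g=0\text{ on }(1,\infty)\}.
$$

Both subspaces are ranges of positive contractive projections on $X$, given by averaging and by restriction respectively.

**(d) Weak\* limits.** Under the pairing $\int gh$, the space $X$ is the dual of the Lorentz space $L^{q,1}[0,\infty)$, up to an equivalent norm [1, Chapter 4, §4].

Fix a free ultrafilter $\omega$ on $\mathbb N$. By Alaoglu's theorem, every bounded sequence $(g_n)$ in $X$ has a weak\* limit $g\in X$ along $\omega$. This limit depends linearly on the sequence, and

$$
\int gh=\lim_{n\to\omega}\int g_nh
$$

for every bounded $h$ supported on a set of finite measure. Taking $h=\chi_B\,\overline{\operatorname{sgn}g}$ gives $\|g\|\le\sup_n\|g_n\|$.

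## 3. Proof of Theorem 1

**Proposition 2.** *For each choice of sign there are bounded operators $U:X\to Y_\pm$ and $V:Y_\pm\to X$ with $VU=\mathrm{id}_X$.*

*Proof.* For $n\ge1$ let $J_n=[2^{-n},2^n)$. Define $E_nf$ to be the mean of $f$ on each $2^{-n}$-cell contained in $J_n$, and $0$ outside $J_n$. By (c), $\|E_nf\|\le\|f\|$.

Put $s_n=2^{\pm n^2}$. Since $n^2+n=(n+1)^2-(n+1)$, the intervals

$$
s_nJ_n=[\,2^{\pm n^2-n},\,2^{\pm n^2+n})
$$

partition $[1,\infty)$ for the sign $+$, and partition $(0,1)$ for the sign $-$. Define

$$
Uf=\sum_{n\ge1}D_{s_n}E_nf,\qquad Vg=\text{weak*-}\lim_{n\to\omega}D_{1/s_n}\,g .
$$

The sum is taken pointwise, and its terms have disjoint supports. By (b) and (d), $V$ is a linear contraction.

*$U$ maps $X$ boundedly into $Y_\pm$.* The term $f_n=D_{s_n}E_nf$ vanishes outside $s_nJ_n$ and is constant on $a_n$-cells, where $a_n=2^{-n}s_n$. The key point is that **the cell length $a_n$ is also the left endpoint of $s_nJ_n$**.

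Let $\|f\|\le1$ and $\lambda>0$, and put $A_n=\{|f_n|>\lambda\}$. Since $\|f_n\|\le1$, fact (a) gives $|A_n|\le\lambda^{-p}$. Fix $N$. If $A_1,\dots,A_N$ are not all empty, let $A_k$ be the nonempty one lying furthest to the right. It contains an $a_k$-cell, so $a_k\le|A_k|$. All the others lie in $(0,a_k)$. Hence

$$
|A_1\cup\dots\cup A_N|\le a_k+|A_k|\le2\lambda^{-p}.
$$

Letting $N\to\infty$ gives $|\{|Uf|>\lambda\}|\le2\lambda^{-p}$. By (a), $\|Uf\|\le2^{1/p}q$.

For the sign $+$, every $a_n=2^{n^2-n}$ is an integer, so $Uf\in Y_+$. For the sign $-$, the function $Uf$ vanishes outside $(0,1)$, so $Uf\in Y_-$.

*$VU$ is the identity.* On $s_nJ_n$ we have $Uf=D_{s_n}E_nf$. Therefore $D_{1/s_n}Uf=E_nf$ on $J_n$. Let $0<u<v$ be dyadic rationals. For all large $n$, the interval $[u,v)$ is a union of $2^{-n}$-cells contained in $J_n$, and so

$$
\int_u^vD_{1/s_n}Uf=\int_u^vE_nf=\int_u^vf. \tag{2}
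$$

Passing to the limit along $\omega$ gives $\int_u^vVUf=\int_u^vf$. This holds for all such $u$ and $v$, so $VUf=f$ almost everywhere. ∎

*Proof of Theorem 1.* We apply Pełczyński's decomposition argument. Write $\cong$ for isomorphism, and let $Y$ be $Y_+$ or $Y_-$.

By Proposition 2, $UV$ is a bounded projection of $Y$ onto $U(X)\cong X$. By (c), $Y$ is complemented in $X$. Thus there are Banach spaces $G$ and $H$ with

$$
Y\cong X\oplus G,\qquad X\cong Y\oplus H.
$$

Also $X\cong X\oplus X$ and $Y\cong Y\oplus Y$. To see this, split $\mathbb N$ into even and odd integers, $[0,\infty)$ into even and odd unit intervals, and $[0,1]$ into two halves. Weak $L^p$ on the whole space is the direct sum of weak $L^p$ on the two pieces. Each piece is a copy of the whole, up to a constant factor in the measure.

Therefore

$$
Y\cong X\oplus G\cong X\oplus X\oplus G\cong X\oplus Y\cong H\oplus Y\oplus Y\cong H\oplus Y\cong X .
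$$

So both $\ell^{p,\infty}$ and $L^{p,\infty}[0,1]$ are isomorphic to $L^{p,\infty}[0,\infty)$. ∎

## 4. An isometric refinement

If we damp the terms slightly and separate the scales further, $U$ also becomes a contraction.

**Theorem 3.** *Let $Z$ and $W$ be any two of $\ell^{p,\infty}$, $L^{p,\infty}[0,1]$ and $L^{p,\infty}[0,\infty)$, with the norm (1). There are positive contractions $S:Z\to W$ and $T:W\to Z$ with $TS=\mathrm{id}_Z$. In particular, $S$ is an isometry onto the range of the positive norm-one projection $ST$.*

*Proof.* By composing with the inclusions and projections in (c), it suffices to treat $Z=X$ and $W=Y_\pm$. Put $c_n=n/(n+1)$ and

$$
\varphi_n(t)=c_n\min\{(2^nt)^{1/p},\ 1,\ (2^n/t)^{1/q}\},\qquad t>0.
$$

If $\|f\|\le1$, then $|E_nf|\le2^{n/p}$ pointwise, $\|E_nf\|\le1$, and $\int|E_nf|\le2^{n/q}$. These three bounds and a change of variable give

$$
|B|^{-1/q}\int_B|c_nD_sE_nf|\le\varphi_n(|B|/s)\qquad(s>0,\ 0<|B|<\infty). \tag{3}
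$$

Each $\varphi_n$ is continuous, has supremum $c_n<1$, and tends to $0$ at both $0$ and $\infty$.

Starting from $s_1=2^{\pm1}$, we choose new scales $s_n$, each an integer power of $2$, with two properties:

1. The interval $s_nJ_n$ lies to the right of all the earlier ones for the sign $+$, and to their left for the sign $-$.
2. The function $\Phi_n(t)=\sum_{k\le n}\varphi_k(t/s_k)$ has supremum less than $1$.

Suppose $s_1,\dots,s_{n-1}$ have been chosen. Pick $\delta>0$ such that both $\Phi_{n-1}$ and $\varphi_n$ are at most $1-2\delta$. The sets $K=\{\Phi_{n-1}\ge\delta\}$ and $L=\{\varphi_n\ge\delta\}$ are compact in $(0,\infty)$. Take $s_n$ so large (sign $+$) or so small (sign $-$) that property 1 holds and $K\cap s_nL=\emptyset$. At each $t$, one of $\Phi_{n-1}(t)$ and $\varphi_n(t/s_n)$ is then less than $\delta$. Hence $\Phi_n\le1-\delta$, which is property 2.

Now set

$$
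Sf=\sum_{n\ge1}c_nD_{s_n}E_nf,\qquad Tg=\text{weak*-}\lim_{n\to\omega}D_{1/s_n}\,g .
$$

Both maps are linear and positive, and $\|T\|\le1$ as before. Summing (3) and using property 2 gives $\|S\|\le1$.

For the sign $+$, each $2^{-n}s_n$ is a power of $2$ that is at least $1$, so $Sf\in Y_+$. For the sign $-$, every $s_nJ_n$ lies in $(0,1)$, so $Sf\in Y_-$.

Finally, for dyadic rationals $0<u<v$, the computation (2) gives

$$
\int_u^vD_{1/s_n}Sf=c_n\int_u^vf
$$

for all large $n$. Since $c_n\to1$, it follows that $TSf=f$. ∎

**Remark.** The preduals $\ell^{q,1}$, $L^{q,1}[0,1]$ and $L^{q,1}[0,\infty)$ are pairwise non-isomorphic; see [2] and the references there. Hence no isomorphism between two different spaces in Theorem 1 is weak\*-continuous. This explains why the proof contains a step, the limit along $\omega$, that does not preserve weak\*-continuity.
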